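# Hydrodynamic density functional theory with an exact non-isothermal free energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hydrodynamic density functional theory of non-isothermal fluids needs a free energy functional $F[\rho,T]$ whose derivatives give the force density. Tóth postulated such a functional and obtained thermodynamic consistency when its excess part is independent of temperature. Here the functional is constructed for every smooth $N$-body potential and all smooth positive density and temperature profiles. It is defined by a constrained search with a concave microscopic entropy density. The minimising state is unique and satisfies Tóth's three closure assumptions exactly, whereas the usual local Gibbs state can violate the variational one. At this state, the Liouville equation gives closed rates of change for mass, momentum and entropy, without any gradient expansion. With viscosity and heat conduction added, the equations conserve energy and have non-negative local entropy production, with no restriction on the temperature dependence. For superstable finite-range pair potentials and slowly varying fields, the functional converges to the true bulk free energy.

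## 1. Introduction

The Navier–Stokes–Fourier equations describe a fluid through a local equation of state. Interfaces and confined liquids require a non-local description, which goes back to van der Waals and Korteweg. In its modern form, the pressure gradient is replaced by $\rho\nabla\mu+s\nabla T$, where the chemical potential $\mu$ and the entropy density $s$ are derivatives of a free energy functional. Once a functional is given, it is well understood how to write equations that respect both laws of thermodynamics [2–4]. Phenomenology does not say whether a particle system has such a functional when its temperature is non-uniform.

At uniform temperature, density functional theory supplies the functional [5–7]. Its dynamical extensions approximate the true state by an equilibrium state with the same density [8,9]. For non-uniform temperature, the projection operator method adds the energy density as a variable and uses a local Gibbs state [10–12]. Fluctuating versions have also been derived [13]. In the recent theory of te Vrugt, Löwen, Brand and Wittkowski [12], the reversible stress is an integral over the two-particle density, and it is reduced to a pressure by a local approximation.

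Schmidt [14] used an entropy density instead and defined an internal energy $E[\rho,s]$ by constrained search. He deliberately avoided a position-dependent temperature, and his dynamics is phenomenological. The Hamiltonian structure of fluid mechanics with an entropy density has been derived from one-particle kinetic theory [15], where interparticle correlations are absent.

Tóth [1] closed the exact balance equations of a dense fluid by three assumptions:

(i) The one-particle distribution is locally Maxwellian to leading order.

(ii) The mean momentum of a particle, conditioned on the particle positions, is the flow velocity at its own position.

(iii) The interaction force has variational form for some functional $F_{exc}[\rho,T]$.

He proved entropy monotonicity when $F_{exc}$ does not depend on $T$, and left the general case unresolved. This restriction fixes the heat capacity at its ideal gas value.

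In this paper, (i)–(iii) are derived from one variational principle, and the restriction is removed. Section 2 shows that the local Gibbs state is unsuitable and introduces the entropy density on which the construction rests. Section 3 constructs the functional, proves the force identity, and derives the equations of motion. Section 4 relates the functional to bulk thermodynamics. As in other adiabatic theories, replacing the true state by the minimiser at later times is an approximation, and the transport coefficients are inputs. The numbered statements do not rely on that approximation.

## 2. General coarse-grained equations

Consider $N\ge2$ identical particles in a $d$-dimensional periodic box $\Omega$, in units with $m=k_B=h=1$. Write $z_i=(r_i,p_i)$ and
$$H=\tfrac12\sum_i|p_i|^2+V(r_1,\dots,r_N).$$
Here $V$ is any smooth symmetric function, so external fields and many-body forces are included.

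A *state* is a symmetric probability density function (p.d.f.) $f(z_1,\dots,z_N)$ with finite kinetic energy and $\int f|\ln f|<\infty$. Its $k$-particle marginal is $f^{(k)}$, with $f^{(0)}=1$, and $f(z_k|z_{<k})=f^{(k)}/f^{(k-1)}$. The p.d.f. of the positions is $\varrho$, for which the same notation is used. Relative entropy is denoted by $\mathrm{KL}$.

The density, momentum density, kinetic stress and interaction term are
$$(\rho,\;g,\;\mathbb K,\;J)=\Big\langle\sum_i\delta(r-r_i)\,(1,\;p_i,\;p_i\otimes p_i,\;\nabla_iV)\Big\rangle_f .\tag{1}$$
The Liouville equation implies [16]
$$\partial_t\rho+\nabla\cdot g=0,\qquad \partial_tg+\nabla\cdot\mathbb K=-J .\tag{2}$$
Assumption (iii) reads
$$J=\rho\,\nabla(\delta_\rho F_{exc})-(\delta_TF_{exc})\,\nabla T .\tag{3}$$

It is natural to try to prove Eq. (3) in the local Gibbs state. For a pair potential $u$, with each pair energy shared equally between the two particles and $\beta=1/T$, this state has
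$$\varrho\propto\exp\Big[-\sum_iw(r_i)-\sum_{i<j}\tfrac12\big(\beta(r_i)+\beta(r_j)\big)u(r_i-r_j)\Big],$$
where $w$ is a one-body field. The attempt fails.

**Proposition 1.** *Let $d\ge2$, and let $u$ be smooth and even, with $\nabla u$ taking two non-parallel values. There are smooth $w$ and $\beta>0$ for which $J/\rho$ has non-zero curl in an open set where $T$ is constant. Hence no functional satisfies Eq. (3) on the family of local Gibbs states.*

The proof is in Appendix A. A different family of states is needed, and it will be obtained by making $T$ conjugate to an entropy density. Define
$$s[f](r)=-\sum_{k=1}^N\Big\langle\delta(r-r_k)\,\ln\big[(N-k+1)\,f(z_k|z_{<k})\big]\Big\rangle_f .\tag{4}$$
The particles are revealed one at a time, and the information gained at each step is assigned to the position of the particle just revealed.

Since $f$ is symmetric, Eq. (4) is an average over all orders, so it is the Shapley allocation [17] of the entropy. Equivalently, it shares each term of the multiparticle correlation expansion [18] equally among its particles. Truncations of that expansion are used in solvation theory [19], and random orders are a known device in entropy theory [20]. What is new here, to my knowledge, is the use of the untruncated density as the variable conjugate to $T(r)$. This rests on three properties.

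**(a) Normalisation.** The sum telescopes, so $\int s[f]=-\int f\ln(N!f)$ is the Gibbs entropy.

**(b) Concavity.** The function $-x\ln(x/y)$ is jointly concave, and marginals are linear in $f$. Thus $\int a\,s[f]$ is concave in $f$ for every bounded weight $a\ge0$.

**(c) Covariance.** Let $\Psi$ be a volume-preserving diffeomorphism of the one-particle phase space that moves positions by $r\mapsto\varphi(r)$. Apply it to every particle. Each marginal is then composed with the inverse map, so
$$\int a\,s[\Psi f]=\int(a\circ\varphi)\,s[f].\tag{5}$$

## 3. Dissipative adiabatic fluids

### 3.1. Local thermodynamic equilibrium

Fix smooth fields $\rho>0$, $T>0$ and $v$, with $\int\rho=N$. Put $\nu=\rho/N$ and $T_-=\min T$. We minimise
$$\mathcal A[f]=\langle H\rangle_f-\int T\,s[f]\tag{6}$$
over the states with density $\rho$ and momentum density $\rho v$.

Let $\omega(x,y)=x\ln(x/y)-x+y$. This function is non-negative, jointly convex and lower semicontinuous. For a symmetric $\varrho$ with one-particle marginal $\nu$, and a bounded weight $a$, define
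$$I_a[\varrho]=\sum_k\Big\langle a(r_k)\ln\frac{\varrho(r_k|r_{<k})}{\nu(r_k)}\Big\rangle=\sum_k\int a(r_k)\,\omega\big(\varrho^{(k)},\,\varrho^{(k-1)}\nu(r_k)\big).\tag{7}$$
The linear terms of $\omega$ cancel, since both integrate to $\int a\nu$. We have $I_1=\mathrm{KL}(\varrho\|\nu^{\otimes N})$ and $I_a=-\int a\,s_{exc}$, where
$$s_{exc}(r)=-\nu(r)\sum_{k=1}^{N-1}\mathrm{KL}\big(\varrho^{(k)}(\cdot|r)\,\big\|\,\varrho^{(k)}\big)\le0 .\tag{8}$$
Here $\varrho^{(k)}(\cdot|r)$ is the p.d.f. of $k$ particles given that another one is at $r$. Finally, set $\Lambda=(2\pi T)^{-1/2}$ and $c_N=\ln N-N^{-1}\ln N!$. Then $0\le c_N\le1$ and $c_N\to1$.

**Theorem 1.** *The functional (6) has exactly one minimiser. It has the form*
$$f_*=\varrho_*(r_1,\dots,r_N)\prod_i\mathcal M(z_i),\qquad\mathcal M(r,p)=\Lambda(r)^d\,e^{-|p-v(r)|^2/2T(r)} .\tag{9}$$
*The minimum is $\frac12\int\rho|v|^2+F[\rho,T]$, where $F=F_{id}+F_{exc}$ and*
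$$F_{id}=\int\rho T\,[\ln(\rho\Lambda^d)-c_N],\qquad F_{exc}=\min_{\varrho\to\rho}\big\{\langle V\rangle_\varrho+I_T[\varrho]\big\}.\tag{10}$$
*The last minimum is over symmetric p.d.f.'s with density $\rho$, and is attained only at $\varrho_*$. The functional $F$ is convex in $\rho$ and strictly concave in $T$. At constant $T$ it is the usual canonical density functional.*

*Proof.* Given an admissible $f$ with position p.d.f. $\varrho$, put $\tilde f=\varrho\prod_i\mathcal M(z_i)$. Then $\tilde f(z_k|z_{<k})=\varrho(r_k|r_{<k})\mathcal M(z_k)$. Multiply and divide by this quantity inside the logarithm of Eq. (4). The constraint $g=\rho v$ gives
$$\Big\langle\sum_i|p_i-v(r_i)|^2\Big\rangle=\Big\langle\sum_i|p_i|^2\Big\rangle-\int\rho|v|^2 ,$$
and therefore
$$\mathcal A[f]=\tfrac12\int\rho|v|^2+F_{id}+\langle V\rangle_\varrho+I_T[\varrho]+\sum_k\int T(r_k)\,f^{(k-1)}\,\omega\big(f(z_k|z_{<k}),\tilde f(z_k|z_{<k})\big).\tag{11}$$
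The linear terms of $\omega$ cancel again. The last sum is at least $T_-\mathrm{KL}(f\|\tilde f)$, so it vanishes only for $f=\tilde f$. Since $\tilde f$ is admissible, it remains to minimise over $\varrho$.

The admissible $\varrho$ form a convex, weakly closed subset of $L^1$ that contains $\nu^{\otimes N}$. For $a\ge0$, $I_a$ is convex, and it is lower semicontinuous in $L^1$ by Fatou's lemma. It is therefore weakly lower semicontinuous. Now write
$$I_T=T_-\mathrm{KL}(\varrho\|\nu^{\otimes N})+I_{T-T_-}.$$
The first term makes minimising sequences uniformly integrable, hence weakly compact, and it is strictly convex. This proves existence and uniqueness.

Convexity in $\rho$ follows from property (b), taking $v=0$. The functional $F_{exc}$ is a minimum of affine functions of $T$, and $F_{id}$ is strictly concave in $T$. At constant $T$, property (a) turns Eq. (6) into Levy's constrained search [7]. ∎

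Equation (9) proves (i) and (ii) for the minimiser. The thermal wavelength, which is added through a gauge term in [1], comes out of the momentum integral. From now on, $J$ and $s_{exc}$ are evaluated in $\varrho_*$, and
$$s=s[f_*]=s_{id}+s_{exc},\qquad s_{id}=\rho\,[\,d/2+c_N-\ln(\rho\Lambda^d)\,].\tag{12}$$
Theorem 1 also shows that $f_*$ is the unique state of least energy with the given fields $(\rho,g,s)$.

### 3.2. Variational form of the force

**Theorem 2.** *There is a function $\mu_{exc}\in W^{1,1}(\Omega)$, unique up to a constant, such that along every smooth path $(\rho_t,T_t)$ through $(\rho,T)$ with $\int\rho_t=N$,*
$$\frac{d}{dt}F_{exc}=\int\mu_{exc}\,\partial_t\rho-\int s_{exc}\,\partial_tT .\tag{13}$$
*Moreover,*
$$J=\rho\,\nabla\mu_{exc}+s_{exc}\nabla T .\tag{14}$$

The proof is in Appendix B. It displaces all particles by a common vector field, as in the Noether derivation of equilibrium force sum rules [21]. Equation (14) is assumption (iii), and it holds however rapidly $\rho$ and $T$ vary.

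Put $\mu_{id}=\delta_\rho F_{id}$ and $\mu=\mu_{id}+\mu_{exc}$. Direct differentiation gives $s_{id}=-\delta_TF_{id}$ and $\nabla(\rho T)=\rho\nabla\mu_{id}+s_{id}\nabla T$. Thus
$$\mu=\delta_\rho F,\qquad s=-\delta_TF,\qquad\nabla(\rho T)+J=\rho\nabla\mu+s\nabla T .\tag{15}$$
For two temperature fields at the same density, concavity of $F_{exc}$ gives
$$\int(T-T')(s-s')\ge\frac d2\int\rho\,(T-T')\ln\frac{T}{T'} .$$
So $\rho$ and $s$ determine $T$, and the three fields $(\rho,g,s)$ label the states $f_*$. Their exact rates of change are closed.

**Theorem 3.** *Let $f_t$ solve the Liouville equation with $f_0=f_*$, and compute $\rho$, $g$ and $s$ from $f_t$ by Eqs. (1) and (4). Then at $t=0$, in the sense of distributions in $r$,*
$$\partial_t\rho=-\nabla\cdot(\rho v),\qquad\partial_tg=-\nabla\cdot(\rho v\otimes v)-\rho\nabla\mu-s\nabla T,\qquad\partial_ts=-\nabla\cdot(sv).\tag{16}$$

The first two equations follow from Eqs. (2) and (15), because $\mathbb K=\rho v\otimes v+\rho T\,\mathbb I$ in the state (9). The third is proved in Appendix C. The idea is that the Hamiltonian vector field has two parts. One transports $s$ according to Eq. (5), and the other contributes nothing because of a reflection symmetry.

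### 3.3. Thermodynamic consistency

The adiabatic closure uses Eq. (16) at all times. As in [1], dissipation is represented by a Newtonian stress and a Fourier heat flux. Allowing also for bulk viscosity, put
$$\sigma=\eta\,\mathbb D+\zeta(\nabla\cdot v)\mathbb I,\qquad\mathbb D=\nabla v+(\nabla v)^{\mathsf T}-\tfrac2d(\nabla\cdot v)\mathbb I,\qquad D=\sigma:\nabla v+\nabla\cdot(\chi\nabla T),$$
with smooth coefficients $\eta,\zeta,\chi\ge0$. The heat $D$ changes the entropy density at the rate $D/T$. The equations of motion are
$$\begin{aligned}
\partial_t\rho+\nabla\cdot(\rho v)&=0,\\
\partial_t(\rho v)+\nabla\cdot(\rho v\otimes v)&=-\rho\nabla\mu-s\nabla T+\nabla\cdot\sigma,\\
\partial_ts+\nabla\cdot(sv)&=D/T .
\end{aligned}\tag{17}$$
This structure is familiar from [2–4]. Here the functional in it is determined by $H$, and the reversible terms are those of Theorem 3.

**Theorem 4.** *Let smooth fields $\rho>0$, $v$, $T>0$ solve Eq. (17) in the sense of distributions. Then the energy*
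$$E=\tfrac12\int\rho|v|^2+F+\int Ts=\langle H\rangle_{f_*}$$
*is constant, and*
$$\partial_ts+\nabla\cdot\Big(sv-\frac{\chi\nabla T}{T}\Big)=\frac{\eta\,\mathbb D:\mathbb D}{2T}+\frac{\zeta(\nabla\cdot v)^2}{T}+\frac{\chi|\nabla T|^2}{T^2}\ge0 .\tag{18}$$
*The canonical Gibbs state $f_{eq}$ of energy $E$ is a stationary solution, and it is the unique maximiser of the entropy at this energy. The relative entropy $\mathrm{KL}(f_*\|f_{eq})$ is non-increasing in time.*

*Proof.* Use the momentum equation, Theorem 2, and the entropy equation tested with $T$, respectively:
$$\begin{aligned}
\frac{d}{dt}\,\tfrac12\int\rho|v|^2&=-\int v\cdot(\rho\nabla\mu+s\nabla T)-\int\sigma:\nabla v,\\
\frac{dF}{dt}&=\int\rho v\cdot\nabla\mu-\int s\,\partial_tT,\\
\frac{d}{dt}\int Ts&=\int s\,\partial_tT+\int sv\cdot\nabla T+\int D .
\end{aligned}$$
The sum vanishes because $\int D=\int\sigma:\nabla v$. Equation (18) is a rearrangement of the entropy equation.

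The canonical mean energy increases continuously from $\min V$ to infinity with temperature. It therefore equals $E$ at exactly one temperature $T_0$. At $T=T_0$, the state $f_{eq}$ minimises Eq. (6) without constraints. It is thus one of the states (9), with $v=0$ and constant $\mu$, and is stationary. Finally, equality of the energies and property (a) give
$$\mathrm{KL}(f_*\|f_{eq})=\int s[f_{eq}]-\int s .$$
Together with Eq. (18), this proves the remaining claims. ∎

To compare with [1], let $D_t=\partial_t+v\cdot\nabla$ and insert Eq. (12) into the entropy equation:
$$\frac d2\,D_t\ln T=-\nabla\cdot v+\frac{D}{\rho T}-D_t\Big(\frac{s_{exc}}{\rho}\Big).\tag{19}$$
Without the last term, this is Tóth's temperature equation. The difference comes from the choice of the third field. His equation follows the kinetic energy, while the correlations are readjusted with no accompanying exchange of heat. This leaves the term $\frac{d}{dt}\int s_{exc}$ in his entropy balance, which has no definite sign. The last term of Eq. (19) supplies that exchange and cancels it.

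## 4. Temperature dependence and heat transport

The last term of Eq. (19) involves a quantity that is non-zero in every interacting system.

**Proposition 2.** *At any $(\rho,T)$, $\delta_TF_{exc}$ vanishes identically if and only if $V$ is a sum of one-body potentials. In general,*
$$0\le\langle V\rangle_{\nu^{\otimes N}}-F_{exc}[\rho,T]\le\frac{(\max V-\min V)^2}{8T_-}.\tag{20}$$

*Proof.* By Eq. (8), $s_{exc}\equiv0$ exactly when $\varrho_*=\nu^{\otimes N}$. For a one-body $V$, the energy is fixed by $\rho$, so the product is the minimiser.

Otherwise, let $W\ne0$ be $V$ minus its orthogonal projection onto sums of one-body functions in $L^2(\nu^{\otimes N})$. For small $\varepsilon>0$, the p.d.f. $(1-\varepsilon W)\nu^{\otimes N}$ is admissible. It lowers the energy by $\varepsilon\langle W^2\rangle$ and has $I_T=O(\varepsilon^2)$. The product is therefore not the minimiser.

The first inequality in Eq. (20) uses the product as a trial state. For the second, Pinsker's inequality bounds the energy gain by $(\max V-\min V)\sqrt{I_1/2}$, while $I_T\ge T_-I_1$. Optimising over $I_1$ gives the result. ∎

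A temperature-independent excess free energy is thus exact only for the ideal gas. It reappears as the mean-field limit at high temperature.

It remains to check that the entropy density (4) gives the right thermodynamics. Let $V=\sum_{i<j}u(r_i-r_j)$, with $u$ smooth, even and zero for $|r|>R$. Assume that $u$ is superstable: for some $\kappa>0$, the potential $u-\kappa^{-1}1_{|r|\le1/\kappa}$ gives every $n$-point configuration in $\mathbb R^d$ an energy of at least $-\kappa n$. Let $\psi(\rho,T)$ be the bulk Helmholtz free energy density.

**Theorem 5.** *Let $\bar\rho$ and $\bar T$ be smooth and positive on the unit torus. On a box of side $L$, put $\rho_L(r)=\bar\rho(r/L)$ and $T_L(r)=\bar T(r/L)$. As $L\to\infty$ through values for which $N=L^d\int\bar\rho$ is an integer,*
$$L^{-d}F[\rho_L,T_L]\to\int\psi\big(\bar\rho(x),\bar T(x)\big)\,dx .\tag{21}$$

The proof is in Appendix D. No low-density or single-phase assumption is needed. The isothermal local density approximation was proved by Jex, Lewin and Madsen [22], and their constant-density theorem is used in the proof.

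Suppose that $\psi$ is $C^1$ near the values taken by $(\bar\rho,\bar T)$. Derivatives of convergent convex or concave functions converge wherever the limit is differentiable. Apply this to Eq. (21) along $\bar T+\varepsilon b$, and along $\bar\rho+\varepsilon b$ with $\int b=0$. In the variable $x=r/L$ and in the sense of distributions, we obtain
$$s\to-\partial_T\psi,\qquad\nabla\mu\to\nabla\partial_\rho\psi,\qquad\rho\nabla\mu+s\nabla T\to\nabla p,$$
where $p=\rho\,\partial_\rho\psi-\psi$. The force and entropy in Eq. (17) therefore tend to those of the Navier–Stokes–Fourier system with the true equation of state.

Where $\psi$ is $C^2$, the temperature equation of that system is
$$\rho c_v\,D_tT=-T\,(\partial_Tp)_\rho\,\nabla\cdot v+D,\qquad\rho c_v=-T\,\partial_T^2\psi .\tag{22}$$
Its first term on the right is the adiabatic heating behind the piston effect in near-critical fluids [23]. A temperature-independent $F_{exc}$ forces $c_v=d/2$ and $(\partial_Tp)_\rho=\rho$. The present functional gives both coefficients their true values.

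## 5. Concluding remarks

The equations of motion (17) were obtained in three steps.

(i) The Gibbs entropy was localised by the chain rule, giving a concave and covariant entropy density.

(ii) A constrained search with this density defined $F[\rho,T]$. Its unique minimiser is locally Maxwellian, and its force has exactly the variational form.

(iii) The Liouville equation was shown to advect the entropy density at this state. This closes the reversible dynamics in terms of $F$ alone.

The resulting theory conserves energy and satisfies a local entropy inequality for the full temperature-dependent functional.

Several questions remain open. Theorem 3 is exact at the instant of preparation, and I have not proved that the true state stays close to the family (9) afterwards. The dissipative fluxes are constitutive. Existence of solutions of Eq. (17) is not addressed, and singular cores are not covered. Finally, as in equilibrium, applications will require approximations to $F_{exc}$. Equation (10) defines the quantity to be approximated, and every trial state gives an upper bound on it.

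## Appendix A. The local Gibbs state

Let $\varrho(r'|r)$ be the p.d.f. of a second particle given one at $r$. Then
$$J/\rho=(N-1)\int\varrho(r'|r)\,\nabla u(r-r')\,dr' .$$
In an open set where $\beta=\beta_0$, differentiating $\rho$ gives
$$\nabla(\ln\rho+w)=-\frac{N-1}{2}\int\big(\beta_0+\beta(r')\big)\,\varrho(r'|r)\,\nabla u(r-r')\,dr' .$$
Taking the curl, we find in that set
$$\nabla\wedge\frac J\rho=-\frac{N-1}{2\beta_0}\int\big(\beta(r')-\beta_0\big)\,\nabla_r\varrho(r'|r)\wedge\nabla u(r-r')\,dr' .\tag{A1}$$
Equation (3) would make this vanish.

For $\beta\equiv\beta_0$,
$$\beta_0^{-1}\nabla_r\ln\varrho(r'|r)=-\nabla u(r-r')-(N-2)\big\langle\nabla u(r-r_3)\,\big|\,r,r'\big\rangle+(N-1)\big\langle\nabla u(r-r_2)\,\big|\,r\big\rangle .$$
Fix $r$, and choose $r'$ and $c$ with $\nabla u(r-c)\wedge\nabla u(r-r')\ne0$. Then $r'\neq r$, since $\nabla u(0)=0$. Let the normalised weight $e^{-w}$ concentrate at $c$. The interaction factors are bounded above and below independently of $w$, so both conditional means tend to $\nabla u(r-c)$. Hence some smooth $w$ gives $\nabla_r\varrho(r'|r)\wedge\nabla u(r-r')\ne0$.

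Now take $\beta=\beta_0+\varepsilon b$, where $b\ge0$ is a narrow bump at $r'$ that vanishes near $r$. The right-hand side of Eq. (A1) is non-zero at first order in $\varepsilon$. This proves Proposition 1. ∎

## Appendix B. Functional derivatives and the force

Let $\varphi_t$ be a smooth family of diffeomorphisms of $\Omega$, with $\varphi_0=\mathrm{id}$ and initial velocity $\xi$. Let $\rho_t$ be the image of $\rho$ under $\varphi_t$. Every smooth path of mass $N$ arises in this way [24], from the velocity field $-\rho_t^{-1}\nabla\Delta^{-1}\partial_t\rho_t$.

Applying $\varphi_t$ to all particles maps the admissible p.d.f.'s for $\rho$ bijectively onto those for $\rho_t$. The Jacobians cancel in the ratio in Eq. (7). Hence
$$F_{exc}[\rho_t,T_t]=\min_{\varrho\to\rho}G_t[\varrho],\qquad G_t[\varrho]=\langle V\circ\varphi_t\rangle_\varrho+I_{T_t\circ\varphi_t}[\varrho].$$
With $b=\partial_tT+\xi\cdot\nabla T$ at $t=0$, and $|I_a|\le\|a\|_\infty I_1$, Taylor's formula gives
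$$G_t=G_0+tG'+O(t^2)(1+I_1),\qquad G'[\varrho]=\Big\langle\sum_i\xi(r_i)\cdot\nabla_iV\Big\rangle_\varrho+I_b[\varrho].$$
Let $\varrho_t$ minimise $G_t$. Comparison with the product state bounds $I_1[\varrho_t]$ uniformly for small $t$. Minimality then gives
$$tG'[\varrho_t]-O(t^2)\le F_{exc}[\rho_t,T_t]-F_{exc}[\rho,T]\le tG'[\varrho_*]+O(t^2).\tag{B1}$$

The same expansion shows that $G_0[\varrho_t]\to\min G_0$. By weak compactness and uniqueness, $\varrho_t\to\varrho_*$ weakly, and consequently $I_T[\varrho_t]\to I_T[\varrho_*]$. For small $\varepsilon>0$, both $I_T+\varepsilon I_b$ and $I_T-\varepsilon I_b$ have positive weights, so both are weakly lower semicontinuous. This forces $I_b[\varrho_t]\to I_b[\varrho_*]$. Thus $G'[\varrho_t]\to G'[\varrho_*]$, and Eq. (B1) yields
$$\frac{d}{dt}F_{exc}=\int\xi\cdot(J-s_{exc}\nabla T)-\int s_{exc}\,\partial_tT .\tag{B2}$$

Now keep $T$ fixed, and let $\varphi_t$ be the flow of a field with $\nabla\cdot(\rho\xi)=0$. Then $\rho_t=\rho$, so the left-hand side vanishes. The integrable field $(J-s_{exc}\nabla T)/\rho$ is therefore orthogonal to all smooth divergence-free fields, including the constant ones. It is thus the gradient of a periodic function $\mu_{exc}\in W^{1,1}$, which proves Eq. (14). Inserting this into Eq. (B2), with $\partial_t\rho=-\nabla\cdot(\rho\xi)$, proves Eq. (13). ∎

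## Appendix C. Advection of the entropy density

**A contraction inequality.** Let a Markov kernel $K(x,dy)$ act independently on every particle, and put $(Ka)(x)=\int K(x,dy)\,a(y)$. Then
$$I_a[K\varrho]\le I_{Ka}[\varrho]\qquad(a\ge0).\tag{C1}$$
To see this, use Eq. (8). Given that a particle ends at $y$, the law of $k$ others is the image under $K$ of a mixture of the laws $\varrho^{(k)}(\cdot|x)$. The mixing weights are the conditional law of its starting point $x$. Relative entropy is convex and decreases under $K$. Multiplying by $a(y)$ and averaging over $y$ gives Eq. (C1).

**Regularity of the minimiser.** We show that $\sqrt{\varrho_*}\in H^1$ by testing minimality along an auxiliary flow, as in [25]. Let $P_t$ be the diffusion semigroup generated by $\mathcal L=\Delta+\nabla\ln\rho\cdot\nabla$. It preserves $\nu$, so applying it to every particle gives an admissible p.d.f. $P_t\varrho_*$.

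The energy changes by $O(t)$, because $V$ is smooth. Equation (C1) gives
$$I_{T-T_-}[P_t\varrho_*]\le I_{T-T_-}[\varrho_*]+t\,\|\mathcal LT\|_\infty I_1[\varrho_*].$$
Minimality therefore implies $I_1[\varrho_*]-I_1[P_t\varrho_*]\le Ct$. By the entropy dissipation identity, the left-hand side equals
$$4\int_0^td\tau\int\nu^{\otimes N}\Big|\nabla\sqrt{P_\tau\varrho_*/\nu^{\otimes N}}\Big|^2 .$$
Hence $\sqrt{P_\tau\varrho_*}$ is bounded in $H^1$ along some sequence $\tau\to0$. It converges to $\sqrt{\varrho_*}$ in $L^2$, which proves the claim.

**Splitting the dynamics.** Use the coordinates $q_i=p_i-v(r_i)$, which preserve volume. The Hamiltonian vector field is $X=X_++X_-$, where
$$X_+:\quad\dot r_i=v(r_i),\qquad\dot q_i=-(q_i\cdot\nabla)v(r_i),$$
$$X_-:\quad\dot r_i=q_i,\qquad\dot q_i=-\nabla_iV-(v\cdot\nabla)v(r_i).$$
Both parts are smooth and divergence-free, and they grow at most linearly in $q$.

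Let $Y$ be either $X$ or $X_+$, and let $f_t$ be $f_*$ transported by the flow of $Y$. We claim that, for smooth $a$,
$$\frac{d}{dt}\Big|_{t=0}\int a\,s[f_t]=\int(Y\cdot\nabla f_*)\,\Theta[f_*],\tag{C2}$$
where
$$\Theta[f]=\sum_k\Big\{a(r_k)\big(1+\ln[(N-k+1)f(z_k|z_{<k})]\big)-\big\langle a(r_k)\,\big|\,z_{<k}\big\rangle_f\Big\}.$$

**Proof of Eq. (C2).** Put $h_t=\sqrt{f_t}$. The regularity just proved and the Gaussian decay in $q$ give $Y\cdot\nabla h_0\in L^2$. The flow preserves volume, so $t\mapsto h_t$ is $C^1$ in $L^2$.

We first bound $h_t\Theta[f_t]$ in $L^2$. Let $\gamma\propto e^{-|p|}$ be a one-particle p.d.f., and $\gamma_k$ its $k$-fold product. The function $x\ln^2(1+x)$ is convex, and $x\ln^2x\le1+x\ln^2(1+x)$. Jensen's inequality gives
$$\int f_t^{(k)}\ln^2\frac{f_t^{(k)}}{\gamma_k}\le1+2\int f_t\ln^2(1+f_t)+2\int f_t\ln^2(1+1/\gamma_N).$$
The first integral on the right is conserved. It is finite because Sobolev's inequality puts $\varrho_*$ in $L^\alpha$ for some $\alpha>1$. The second is controlled by second moments of the momenta. Hence $\sup_{|t|\le1}\|h_t\Theta[f_t]\|_2<\infty$.

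The chain rule now yields
$$\int a\,s[f_t]-\int a\,s[f_0]=-2\int_0^td\tau\int(\partial_\tau h_\tau)\,h_\tau\Theta[f_\tau].\tag{C3}$$
To justify it where marginals vanish, apply it first to $f_t+\varepsilon\gamma_N$. Then let $\varepsilon\to0$ by dominated convergence, using
$$|\ln(f^{(k)}+\varepsilon\gamma_k)|\le|\ln f^{(k)}|+|\ln\gamma_k|+1\qquad(0<\varepsilon\le1).$$

As $\tau\to0$, $\partial_\tau h_\tau$ converges in $L^2$ to $-Y\cdot\nabla h_0$, which vanishes almost everywhere on $\{h_0=0\}$. On $\{h_0>0\}$, the functions $h_\tau\Theta[f_\tau]$ converge locally in measure, because all marginals converge in $L^1$. Being bounded in $L^2$, they converge weakly there. The inner integral in Eq. (C3) is thus continuous at $\tau=0$, and Eq. (C2) follows.

**Evaluation.** The state $f_*$ and its marginals are even under the simultaneous reflection $q_i\to-q_i$, and so is $\Theta[f_*]$. The function $X_-\cdot\nabla f_*$ is odd. The right-hand side of Eq. (C2) is therefore the same for $X$ and for $X_+$.

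The flow of $X_+$ acts on each particle separately, and moves positions by the flow $\varphi_t$ of $v$. By Eq. (5), the common derivative is
$$\frac{d}{dt}\Big|_{t=0}\int(a\circ\varphi_t)\,s=\int s\,v\cdot\nabla a .$$
This is the third equation of (16). ∎

## Appendix D. The limit of slowly varying fields

For an $n$-particle position p.d.f., put $\mathcal S(\varrho)=-\int\varrho\ln(n!\varrho)$. Let $\psi_{exc}$ be the excess bulk free energy density, and let $\psi_c=\psi_{exc}+\rho T(\ln\rho-1)$ be the configurational part. It is convex in $\rho$ and concave in $T$, hence locally Lipschitz. We use two known results for growing cubes $Q$ at fixed $T$.

1. The configurational grand partition function at chemical potential $\lambda$ satisfies $-T|Q|^{-1}\ln\Xi\to\inf_\rho[\psi_c(\rho,T)-\lambda\rho]$ [26].
2. For fixed $\rho>0$ and integer $n=\rho|Q|$, the infimum of $\langle V\rangle-T\mathcal S$ over symmetric $n$-particle p.d.f.'s with density exactly $\rho1_Q$ is $|Q|\,(\psi_c(\rho,T)+o(1))$. This is the canonical constant-density theorem of [22].

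The ideal part of Eq. (21) converges because $c_N\to1$, so only $F_{exc}$ needs attention.

**A locality inequality.** Let $n$ be the number of particles in a region $Q$, and let $\varrho_n$ be their p.d.f. conditioned on $n$. Then
$$I_{1_Q}[\varrho]\ge-\langle\mathcal S(\varrho_n)\rangle-\int_Q\rho\,(\ln\rho-c_N)-\ln(N+1).\tag{D1}$$
If $n$ is fixed and the particles in $Q$ are independent of the others, equality holds without the last term.

To prove this, note that
$$I_{1_Q}+\int_Q\rho(\ln\rho-c_N)=\sum_k\Big\langle1_Q(r_k)\ln\big[(N-k+1)\varrho(r_k|r_{<k})\big]\Big\rangle .$$
Condition each factor on $n$ as well. The resulting increase of the sum is an integral of $\omega$, so it is non-negative, and the same holds for the complement of $Q$. The two increases add up to the entropy of $n$, which is at most $\ln(N+1)$.

Suppose that $j$ of the earlier particles lie in $Q$. By symmetry, particle $k$ lies in $Q$ with conditional probability $(n-j)/(N-k+1)$. The argument of the logarithm is therefore $n-j$ times a p.d.f. on $Q$. By Gibbs' inequality, the expectation can only decrease if this p.d.f. is replaced by the conditional p.d.f. of $\varrho_n$ given the $j$ earlier particles in $Q$. The factors then multiply to $n!\varrho_n$, which proves Eq. (D1). In the stated equality case, neither step changes anything.

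**Lower bound.** Divide the box into $M^d$ cubes of side $\ell=L/M$, with $M\ge2$ fixed. Let $\rho_b$ and $T_b$ be the minima of $\rho_L$ and $T_L$ over the cube of side $3\ell$ concentric with cube $b$. They do not depend on $L$. Below, constants are independent of $L$ and $M$, and $o(1)$ refers to $L\to\infty$ at fixed $M$.

The product trial state gives $\langle V\rangle_{\varrho_*}\le CL^d$. Superstability holds on the torus by periodic repetition, so the mean number of pairs within distance $1/\kappa$ is at most $CL^d$. Counting particles in small cells gives the same bound for pairs within distance $R$.

A random translation of the grid separates such a pair with probability at most $dR/\ell$. Some translate, with cubes $Q_b$, therefore has mean interaction between different cubes at most $CML^{d-1}$ in absolute value. Since $s_{exc}\le0$, we also have $I_T\ge\sum_bT_bI_{1_{Q_b}}$.

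Let $\lambda_b$ be a subgradient of $\psi_c(\cdot,T_b)$ at $\rho_b$, and let $V_b$ be the energy within $Q_b$. Gibbs' variational principle and result 1 give
$$\langle V_b\rangle-T_b\langle\mathcal S(\varrho_n)\rangle\ge\lambda_b\langle n\rangle-T_b\ln\Xi=\ell^d\,[\psi_c(\rho_b,T_b)+O(1/M)+o(1)].$$
Combining these bounds with Eq. (D1) yields
$$L^{-d}F_{exc}\ge M^{-d}\sum_b\psi_{exc}(\rho_b,T_b)-O(1/M)-o(1).\tag{D2}$$

**Upper bound.** Use the untranslated grid, and let $T_b'$ be the maximum of $T_L$ on cube $b$. Put $n_b=\lfloor\rho_b\ell^d\rfloor$, and choose a subcube $Q_b'$ of volume $n_b/\rho_b$. In it, place a nearly optimal state $\varrho_b$ from result 2, at density $\rho_b$ and temperature $T_b'$.

The remaining density $\rho_L-\sum_b\rho_b1_{Q_b'}$ is non-negative and has integer mass $n_0\le CL^d/M+M^d$. Realise it by $n_0$ independent, identically distributed particles. Take all these subsystems independent and label the particles at random. The resulting state has density exactly $\rho_L$.

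The subsystems are independent and their densities are bounded. Interactions between different cubes therefore contribute $O(ML^{d-1})$, and those involving the remaining particles contribute $O(n_0)$.

To bound $I_T$, place the remaining particles on a second copy of $\Omega$. Identifying the two copies is a Markov kernel, so by Eq. (C1) it cannot increase $I_T$. Before the identification, the equality case of Eq. (D1) gives
$$I_{1_{Q_b'}}=-\mathcal S(\varrho_b)-n_b(\ln\rho_b-c_N).$$
For the second copy it gives $n_0(c_N-c_{n_0})\le n_0$. Bounding $T_L$ by $T_b'$ on $Q'_b$, and by its maximum on the second copy, we obtain
$$L^{-d}F_{exc}\le M^{-d}\sum_b\psi_{exc}(\rho_b,T_b')+O(1/M)+o(1).\tag{D3}$$
Letting $L\to\infty$ and then $M\to\infty$ in Eqs. (D2) and (D3) proves Theorem 5. ∎
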